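\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Van}{V^{\rm an}}
\newcommand{\Vtop}{V^{\rm top}}
\newcommand{\sat}{{\rm sat}}
\newcommand{\es}{{\rm es}}

\begin{document}

\title{Freeness of plane curves in equisingular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when freeness can change in a family of reduced
complex plane curves whose singularities keep their analytic types.
Over all degrees and all singularities, this happens only in three
families of quintics. Every other connected family of this kind which
contains a free curve lies in a single projective orbit. One of the
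three exceptions has singularities $E_8+A_4$, so the analog of Terao's
conjecture fails for irreducible curves with simple singularities. When
only the topological types are fixed, a free curve with exponents
$\{1,a,b\}$, $a\le b$, is still rigid if its singularities have total
modality at most $a-3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$, and let $C=V(f)\subseteq\p^2$ be a reduced curve of
degree $d$. The polynomial vector fields tangent to $C$ form a graded
$S$-module:

\begin{defn}
$D(C)=\{\theta\in{\rm Der}_\C(S)\mid\theta(f)\in\langle f\rangle\}$.
\end{defn}

We grade derivations by the degree of their coefficients. If $E$ is the
Euler derivation, then $D(C)=SE\oplus D_0(C)$, where $D_0(C)$ is the
module of syzygies on the partial derivatives of $f$. The curve is
\emph{free with exponents} $\{1,a,b\}$ if
$D_0(C)\simeq S(-a)\oplus S(-b)$. We always take $a\le b$.

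This paper concerns the following question: \emph{if a free curve is
deformed without changing its singularities, does it stay free?}

\begin{exm}
For every $t\in\C$, the quintic $x(xz-ty^2)^2=y^5$ has one singular
point of type $E_8$, one of type $A_4$, and no others. It is free for
$t\ne0$ and is not free for $t=0$. We will see that no other
equisingular family of curves with simple singularities, of any degree,
behaves in this way.
\end{exm}

\subsection{Terao's conjecture and its analogs}
Terao's conjecture \cite[Conjecture 4.138]{OT} asserts that, over a fixed
field, the intersection lattice of a hyperplane arrangement decides its
freeness. It holds for at most twenty complex lines \cite{twenty}, and
Tsujie \cite{Ts} has shown that it fails over ${\mathbb F}_{121}$. Over
$\C$ it is open even for arrangements joined by a family with constant
lattice. Freeness is an open condition in such a family \cite{Y}, so
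the issue is whether it is also closed. The generic splitting type of
the logarithmic bundle can jump \cite{AAS}.

Schenck and Toh\v{a}neanu \cite{ST} showed that the conjecture does not
extend to arrangements of conics and lines (CL arrangements). In each
of their pairs the two Jacobian ideals have different degrees. They
asked whether there are pairs with locally isomorphic singularities,
and whether there are pairs with quasihomogeneous singularities. Pokora
\cite{P} found a free and a nonfree quasihomogeneous CL arrangement with
the same weak combinatorics; his example involves ordinary quadruple
points. For curves of even degree with simple singularities, freeness
is decided by the degree and the Tjurina number \cite{DP}.

\subsection{Curves with prescribed singularities}
Write $\mu(C)$ and $\tau(C)$ for the sums of the Milnor and Tjurina
numbers of $C$, and $J$ for the Jacobian ideal of $f$. The saturation
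$J^{\sat}$ is the ideal of the scheme defined by the local Tjurina
ideals, so it has degree $\tau(C)$.

Each local Tjurina ideal is contained in the equisingularity ideal of
Wahl \cite{W}, which describes the first order deformations preserving
the topological type. Let $I^{\es}\supseteq J^{\sat}$ be the saturated
ideal defined by the equisingularity ideals, and let $\tau^{\es}(C)$ be
its degree.

\begin{defn}
The \emph{total modality} of $C$ is $m(C)=\mu(C)-\tau^{\es}(C)$.
\end{defn}

This is the sum of the modalities of the singular points in the sense
of Arnold. A simple (ADE) singularity contributes $0$, and an ordinary
$k$-fold point contributes $\binom{k-2}{2}$.

Let $\Van(C)\subseteq\p(S_d)$ be the set of reduced curves whose
singular points can be matched bijectively with those of $C$ so that
corresponding germs are analytically isomorphic. Define $\Vtop(C)$ in
the same way, using embedded topological equivalence. We use the
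following standard result.

\begin{thm}[\cite{W,GK,GL}; see also \cite{GLS}]\label{thm:strata}
The sets $\Van(C)$ and $\Vtop(C)$ underlie locally closed complex
subspaces of $\p(S_d)$, whose Zariski tangent spaces at $C$ are
\[
T_C\Van(C)=(J^{\sat})_d/\C f,\qquad T_C\Vtop(C)=(I^{\es})_d/\C f.
\]
\end{thm}

Both sets are invariant under ${\rm PGL}_3(\C)$. The orbit $O(C)$ is
connected, and its tangent space at $C$ is $J_d/\C f$. The Lie algebra
of the stabilizer of $C$ is isomorphic, as a vector space, to $D_0(C)_1$.

\subsection{Criteria for freeness}
By Saito's criterion \cite{S}, derivations $E,\theta,\eta\in D(C)$ form
a basis exactly when $\det[E,\theta,\eta]$ is a nonzero constant
multiple of $f$. If $C$ is free with exponents $\{1,a,b\}$, there is an
exact sequence
\begin{equation}\label{eq:res}
0\to S(1-d-a)\oplus S(1-d-b)\to S(1-d)^3\to S\to S/J\to0.
\end{equation}
Hence $J$ is saturated, and comparing Hilbert polynomials gives
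\begin{equation}\label{eq:tau}
a+b=d-1,\qquad \tau(C)=(d-1)^2-ab.
\end{equation}

One well chosen derivation is enough to prove freeness. This idea comes
from \cite{V} and \cite{DIMSV}; we prove the version we need. For
$\theta\in D(C)$, let $I_\theta$ be the ideal of $2\times2$ minors of the
matrix whose rows are the coefficients of $E$ and $\theta$.

\begin{lem}\label{lem:eigen}
Let $\theta\in D(C)$ be homogeneous of degree $e$. If
$V(I_\theta)\subseteq\p^2$ is finite and $f\in I_\theta$, then $C$ is
free with exponents $\{1,e,d-1-e\}$.
\end{lem}
\begin{proof}
Since $f\in I_\theta$, we can write $f=\det[E,\theta,\eta]$ with $\eta$
homogeneous of degree $d-1-e$. At a point of the cone over $C$ outside
$V(I_\theta)$, the vectors $E$ and $\theta$ are independent and the
determinant vanishes. So $\eta$ is a combination of $E$ and $\theta$ at
that point, and $\eta(f)$ vanishes there. Such points are dense in the
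cone, hence $\eta\in D(C)$. Now apply Saito's criterion.
\end{proof}

Our main results are Theorems \ref{thm:an} and \ref{thm:top}. The first
describes every connected component of a space $\Van(C)$ which contains
a free curve. It answers the question above completely when the analytic
types are fixed. The second treats $\Vtop(C)$ when the total modality is
small. They fall short of Terao's conjecture itself, because in a family
of line arrangements the cross-ratios at many multiple points can vary.

Several ingredients are already known. The infinitesimal rigidity of free
curves follows from work of Sernesi \cite{Ser}; see also Dimca and
Sticlaru \cite{DS}. Curves with a one-parameter symmetry group were
classified by du Plessis and Wall \cite{dPW}. The quintics of Example
\ref{ex:1} occur in the classification of cuspidal quintics \cite{M},
and the free curve of Example \ref{ex:2} belongs to a series found by
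Simis and Toh\v{a}neanu \cite{SiT}. To our knowledge the two theorems,
and the consequences in \S4, are new.

\section{Deformations with constant analytic type}

We start with three families of quintics $Q_i(t)=V(f_i)$, where
$t\in\C$. In the local computations, $c_1,c_2,c_3$ denote constants
depending on $t$.

\begin{exm}\label{ex:1}
Let $f_1=x(xz-ty^2)^2-y^5$. In the chart $x=1$ the curve is
$(z-ty^2)^2=y^5$, whose only singular point is an $A_4$. The only point
outside this chart is $(0:0:1)$, with local equation
\[
x^3-y^5-2tx^2y^2+t^2xy^4.
\]
For the weights $1/3$ and $1/5$, the last two terms have weight greater
than one. So this point is an $E_8$ for all $t$ \cite{AGV}.

The derivation $\theta=2xy\,\partial_y+(5xz-ty^2)\partial_z$ satisfies
$\theta(f_1)=10xf_1$, and
\[
I_\theta=\langle x^2y,\ 5x^2z-txy^2,\ 3xyz-ty^3\rangle.
\]
Suppose $t\ne0$. Multiplying the second generator by $x$ and by $y$, and
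then the third by $y^2$, shows that $x^3z$, $xy^3$ and $y^5$ lie in
$I_\theta$. Thus $V(I_\theta)$ is finite, and $I_\theta$ contains every
monomial of
\[
f_1=x^3z^2-2tx^2y^2z+t^2xy^4-y^5.
\]
\end{exm}

\begin{exm}\label{ex:2}
Let $f_2=xz^4-ty^2z^3-y^5$. The only singular point is $(1:0:0)$, with
local equation $g=z^4-ty^2z^3-y^5$. Putting $Z=z-ty^2/4$ gives
\[
g=Z^4+c_1y^4Z^2-uy^5,\qquad u=1+c_2yZ+c_3y^3.
\]
With $Y=u^{1/5}\bigl(y-c_1Z^2/(5u)\bigr)$ we obtain $g=(1+h)Z^4-Y^5$,
where $h$ vanishes at the origin. So for all $t$ the germ is isomorphic
to $z^4=y^5$, the quasihomogeneous singularity $W_{12}$.

Here $\theta=(5xz-3ty^2)\partial_x+yz\,\partial_y$ satisfies
$\theta(f_2)=5zf_2$, and
\[
I_\theta=\langle yz^2,\ 5xz^2-3ty^2z,\ 4xyz-3ty^3\rangle.
\]
Suppose $t\ne0$. Multiplying the second generator by $z$ and by $y$, and
then the third by $y^2$, shows that $xz^3$, $y^3z$ and $y^5$ lie in
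$I_\theta$. So $V(I_\theta)$ is finite and $f_2\in I_\theta$.
\end{exm}

\begin{exm}\label{ex:3}
Let $f_3=y(xz^3-ty^2z^2-y^4)$. There is a node at $(0:0:1)$. The only
other singular point is $(1:0:0)$, with local equation
$g=y(z^3-ty^2z^2-y^4)$. Putting $Z=z-ty^2/3$ gives
\[
g=y(Z^3-uy^4),\qquad u=1+c_1Z+c_2y^2.
\]
With $Y=u^{1/4}y$ we obtain $g=u^{-1/4}Y(Z^3-Y^4)$. So for all $t$ this
point is the quasihomogeneous singularity $Z_{11}$.

Here $\theta=(4xz-2ty^2)\partial_x+yz\,\partial_y$ satisfies
$\theta(f_3)=5zf_3$, and
\[
I_\theta=\langle yz^2,\ 2xz^2-ty^2z,\ 3xyz-2ty^3\rangle.
\]
As in Example \ref{ex:2}, for $t\ne0$ this ideal contains $xz^3$, $y^3z$
and $y^5$. So $V(I_\theta)$ is finite and $f_3\in I_\theta$.
\end{exm}

By Lemma \ref{lem:eigen}, each $Q_i(t)$ with $t\ne0$ is free with
exponents $\{1,2,2\}$. All the curves $Q_i(t)$ have $\tau=12$, so by
\eqref{eq:tau} these are the only exponents $Q_i(0)$ could have. But when
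$t=0$, the derivation $\theta$ is $x$ or $z$ times a linear derivation,
which lies in $D(Q_i(0))$ and is not a multiple of $E$. Hence
\emph{$Q_i(0)$ is not free}.

These three examples are the only ones.

\begin{thm}\label{thm:an}
Let $C$ be a free plane curve, and let $W$ be the connected component of
$\Van(C)$ containing $C$.
\begin{enumerate}
\item If $C$ is not projectively equivalent to $Q_1(1)$, $Q_2(1)$ or
$Q_3(1)$, then $W=O(C)$. In particular, every curve in $W$ is free.
\item If $C$ is projectively equivalent to $Q_i(1)$, then $W$ is the
union of the free orbit $O(Q_i(1))$ and the nonfree orbit $O(Q_i(0))$.
\end{enumerate}
\end{thm}

The idea is that a free orbit is open, so that freeness can be lost only
on its boundary, where every curve has a continuous symmetry. The proof
takes four preliminary steps.

\begin{lem}\label{lem:open}
If $C$ is free, then $O(C)$ is open in $\Van(C)$.
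\end{lem}
\begin{proof}
Since $J=J^{\sat}$, Theorem \ref{thm:strata} shows that $\Van(C)$ and
its smooth subvariety $O(C)$ have the same tangent space at $C$. They
therefore coincide near $C$, and by the group action near every point
of $O(C)$.
\end{proof}

The next statement is essentially contained in \cite{dPW}. We include a
proof.

\begin{prop}\label{prop:sym}
Let $C$ be a reduced curve of degree $d$ with infinite stabilizer in
${\rm PGL}_3(\C)$. Then either $C$ is free with $a\le1$, or $C$ is
projectively equivalent to a curve
\begin{equation}\label{eq:bin}
y^\epsilon\prod_{i=1}^k\bigl(y^{\alpha+\beta}-c_ix^\alpha z^\beta\bigr)=0,
\end{equation}
where $\epsilon\in\{0,1\}$, $k\ge1$, the integers $\alpha,\beta\ge1$ are
coprime, and the $c_i$ are distinct and nonzero. The curve
\eqref{eq:bin} has $\tau=(d-1)(d-2)$. In both cases
$\tau(C)\ge(d-1)(d-2)$.
\end{prop}
\begin{proof}
We have $D_0(C)_1\ne0$, so $a\le1$ whenever $C$ is free. Two kinds of
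curves are free by Saito's criterion. If $f=h(x,y)$, a basis of $D(C)$ is
\[
E,\quad \partial_z,\quad h_y\partial_x-h_x\partial_y.
\]
If $f=z\,h(x,y)$ with $\deg h\ge1$, replace $\partial_z$ by
$z\partial_z$.

The stabilizer of $C$ in ${\rm SL}_3(\C)$ is an algebraic group of
positive dimension, so it contains a copy of ${\mathbb G}_a$ or
${\mathbb G}_m$. Let $\theta\in D(C)_1$ generate its action.

\medskip
\noindent CASE 1: ${\mathbb G}_a$. Then $\theta(f)=0$ and $\theta$ is
nilpotent. In suitable coordinates, $\theta=x\partial_z$ or
$\theta=y\partial_x+z\partial_y$. In the first case $f=h(x,y)$.

In the second case put $q=y^2-2xz$. On $S[z^{-1}]=\C[q,y,z^{\pm1}]$ the
derivation $\theta$ acts as $z\partial_y$, so $f\in\C[q,z^{\pm1}]$. Since
$q\equiv y^2$ modulo $z$, no negative power of $z$ can occur, and
$f\in\C[q,z]$. If $d\le2$, then $C$ is a line or a smooth conic, and a
smooth conic has the form \eqref{eq:bin}. If $d\ge3$, then
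\[
f\in\langle z^2,zq,q^2\rangle\subseteq
\langle z^2,\ yz,\ y^2-xz\rangle=I_\theta,
\]
and $C$ is free by Lemma \ref{lem:eigen}.

\medskip
\noindent CASE 2: ${\mathbb G}_m$. We may assume that
$\theta=w_1x\partial_x+w_2y\partial_y+w_3z\partial_z$, with integer
weights which are not all equal. All monomials of $f$ have the same
weight. If two weights agree, say $w_1=w_2$, then $f$ is $h(x,y)$ or
$z\,h(x,y)$, and $C$ is free.

Otherwise we may take $w_1<w_2<w_3$. There are then coprime
$\alpha,\beta\ge1$ such that the exponent vectors of any two monomials
of $f$ differ by a multiple of $(\alpha,-\alpha-\beta,\beta)$. As $f$ is
reduced, up to a scalar it is a squarefree monomial times $k\ge0$
distinct binomials $y^{\alpha+\beta}-c_ix^\alpha z^\beta$ with $c_i\ne0$.
If $k=0$, then $C$ is free.

Suppose $k\ge1$. Then $C$ contains $(1:0:0)$ and $(0:0:1)$. If $x$ or $z$
divides $f$, then $C$ also contains $(0:1:0)$. In that case
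$f\in\langle xy,xz,yz\rangle=I_\theta$, and $C$ is free by Lemma
\ref{lem:eigen}. The remaining curves are those in \eqref{eq:bin}.

\medskip
Finally we compute $\tau$. The singular points of \eqref{eq:bin} are
fixed by ${\mathbb G}_m$, so they are among $(1:0:0)$ and $(0:0:1)$. At
the first point the local equation is weighted homogeneous of weight
one, where $y$ has weight $1/d$ and $z$ has weight
$(\alpha+\beta)/(\beta d)$. The second point is symmetric. The
Milnor--Orlik formula \cite{MO}, which gives zero at a smooth point,
yields
\[
\tau=\mu=(d-1)\Bigl(\frac{\beta d}{\alpha+\beta}-1\Bigr)
+(d-1)\Bigl(\frac{\alpha d}{\alpha+\beta}-1\Bigr)=(d-1)(d-2).
\]
For a free curve with $a\le1$ we have $ab\le d-1$, and the last
assertion follows from \eqref{eq:tau}.
\end{proof}

\begin{lem}\label{lem:D6}
A quintic whose singular locus consists of two points of type $D_6$ is
not free.
\end{lem}
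\begin{proof}
A $D_6$ point has three smooth branches, with pairwise intersection
numbers $2,1,1$. So its delta invariant is $4$. If the components $C_i$
of the quintic have degrees $d_i$, then
\[
8=\sum_i\delta(C_i)+\sum_{i<j}d_id_j,\qquad
0\le\delta(C_i)\le\binom{d_i-1}{2}.
\]
The only partitions of $5$ which allow this are $(3,1,1)$ and $(2,2,1)$.

In the first case the two lines meet at one of the singular points, say
$p$, so one of them misses the other singular point. That line meets the
cubic only at $p$, with intersection number $3$. But the cubic has a
single branch at $p$, so the intersection number is at most $2$, a
contradiction.

In the second case all three components pass through both singular
points. The line is then transversal to both conics, so the conics are
tangent at both points. In suitable coordinates the quintic is
\[
y(y^2-xz)(y^2-cxz)=0.
\]
Its equation is annihilated by $x\partial_x-z\partial_z$. Since
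$\tau=12$, a free curve would have exponents $\{1,2,2\}$, and would have
no linear syzygy.
\end{proof}

\begin{lem}\label{lem:smooth}
Near $Q_i(0)$, the space $\Van(Q_i(0))$ coincides with the closure of
$O(Q_i(1))$.
\end{lem}
\begin{proof}
Put $V=\Van(Q_i(0))$. The curves $Q_i(t)$ with $t\ne0$ are free and form
a connected subset of $V$. By Lemma \ref{lem:open} they all lie in
$O=O(Q_i(1))$. So $Q_i(0)\in\overline O$. Since $D_0(Q_i(1))_1=0$, we have
$\dim O=8$.

For $i=1,2,3$, the Jacobian ideal of $Q_i(0)$ is contained in the
complete intersection
\[
\langle x^2z,\ y^4\rangle,\qquad
\langle z^3,\ y^4\rangle,\qquad
\langle yz^2,\ xz^3-5y^4\rangle,
\]
respectively. Each of these ideals has degree $12=\tau$, so it equals
$J^{\sat}$. Its part of degree five has dimension $6+3=9$. By Theorem
\ref{thm:strata}, the tangent space of $V$ at $Q_i(0)$ has dimension $8$.

Because $V$ is locally closed, it contains the germ of $\overline O$ at
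$Q_i(0)$, which has dimension $8$. Hence $V$ is smooth of dimension $8$
at this point, and the two germs agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
Put $V=\Van(C)$ and $O=O(C)$. By Lemma \ref{lem:open}, $O$ is open in $V$.
If it is also closed in $V$, then $W=O$.

Otherwise, let $C_0\in V$ be a point of $\overline O\setminus O$. The
curve $C_0$ is not free, since its orbit would then be an open subset of
$V$ disjoint from $O$. An orbit in the boundary of $O$ has smaller
dimension than $O$, so $C_0$ has infinite stabilizer. By Proposition
\ref{prop:sym}, it has the form \eqref{eq:bin}.

The Tjurina number is constant on $V$. If $C$ has exponents $\{1,a,b\}$,
this gives
\[
(d-1)^2-ab=(d-1)(d-2).
\]
So $ab=d-1=a+b$, that is, $(a-1)(b-1)=1$. A curve \eqref{eq:bin} has
$d\ge2$, hence $a=b=2$ and $d=5$.

We must now solve $\epsilon+k(\alpha+\beta)=5$. Up to scaling the
variables and exchanging $x$ with $z$, the equation of $C_0$ is one of
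\[
y^5-x^3z^2,\qquad y^5-xz^4,\qquad y(y^4-xz^3),\qquad
y(y^2-xz)(y^2-cxz).
\]
The last curve has two $D_6$ points. It is excluded by Lemma
\ref{lem:D6}, because the free curve $C$ has the same singularities. So
$C_0\in O(Q_i(0))$ for some $i$, and $i$ is determined by the
singularities of $C$.

By Lemma \ref{lem:smooth}, $O(Q_i(1))$ is dense in a neighborhood of
$C_0$ in $V$. The open set $O$ meets this neighborhood, so $O=O(Q_i(1))$.
This proves (1).

Conversely, if $O=O(Q_i(1))$, then $Q_i(0)\in\overline O$, and the
argument above shows that
\[
\overline O\cap V=O(Q_i(1))\cup O(Q_i(0)).
\]
This set is connected and closed in $V$. It is open by Lemmas
\ref{lem:open} and \ref{lem:smooth}, so it equals $W$.
\end{proof}

\section{Deformations with constant topological type}

We now let the analytic types vary. Two examples show that some
hypothesis is needed.

\begin{exm}
The quintics $xz^4=y^5+sy^3z^2+y^2z^3$ have a single singular point, with
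the topological type of $z^4=y^5$. For $s=0$ we recover the free curve
$Q_2(1)$. For $s\ne0$ the singularity is the non-quasihomogeneous member
of the class $W_{12}$, and $\tau=11$. By \eqref{eq:tau}, no free quintic
has this Tjurina number. In this example $a=2$ and $m(C)=1$.
\end{exm}

\begin{exm}\label{ex:sharp}
For $s\ne0,1$, consider the line arrangement
\[
xyz(x-y)(x-z)(y-z)(x-sy)=0.
\]
It is supersolvable, with exponents $\{1,3,3\}$. It has one quadruple
point, and its other singular points are double or triple. The
cross-ratio at the quadruple point varies with $s$, so this equisingular
family meets infinitely many orbits. Here $m(C)=1=a-2$.
\end{exm}

\begin{thm}\label{thm:top}
Let $C$ be free with exponents $\{1,a,b\}$, and suppose that
$m(C)\le a-3$. Then the connected component of $\Vtop(C)$ containing $C$
is $O(C)$. In particular, every curve in this component is free.
\end{thm}

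By Example \ref{ex:sharp}, the first assertion fails if $a-3$ is
replaced by $a-2$. The proof rests on the following lemma, which says
that an element of degree $d$ cannot generate a small submodule of $S/J$.

\begin{lem}\label{lem:socle}
Let $C$ be free with exponents $\{1,a,b\}$, where $a\ge3$. Let
$I\supseteq J$ be a saturated homogeneous ideal with
$\deg J-\deg I\le a-3$. Then $I_d=J_d$.
\end{lem}
\begin{proof}
Put $N=I/J$ and $M=\deg J-\deg I$. Choose a linear form $\ell$ which
vanishes at no singular point of $C$. It is a nonzerodivisor on $S/J$,
hence on $N$, and also on $S/I$. Therefore $N/\ell N$ has length $M$ and
embeds in the Artinian ring $R=S/(J+\langle\ell\rangle)$.

Reducing \eqref{eq:res} modulo $\ell$ gives the minimal free resolution
of $R$ over a polynomial ring in two variables. So the socle of $R$ lies
in degrees $d+a-3$ and $d+b-3$.

Suppose that $N/\ell N$ contains a nonzero element of degree $e\le d$.
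Some homogeneous multiple of this element is a nonzero socle element.
Hence it has nonzero multiples in each of the degrees $e,\dots,d+a-3$.
This gives $M\ge a-2$, contrary to the hypothesis. So $N/\ell N$
vanishes in degrees at most $d$, and then so does $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The hypothesis forces $a\ge3$. We have
\[
\deg J-\deg I^{\es}=\tau(C)-\tau^{\es}(C)\le m(C)\le a-3,
\]
so $(I^{\es})_d=J_d$ by Lemma \ref{lem:socle}. By Theorem
\ref{thm:strata}, $\Vtop(C)$ and $O(C)$ have the same tangent space at
$C$. As in Lemma \ref{lem:open}, the orbit is open in $\Vtop(C)$.

Suppose that it is not closed, and let $C_0\in\Vtop(C)$ lie in its
boundary. Then $C_0$ has infinite stabilizer, so
$\tau(C_0)\ge(d-1)(d-2)$ by Proposition \ref{prop:sym}. The Milnor number
is a topological invariant, and hence
\[
\tau(C_0)\le\mu(C_0)=\mu(C)\le\tau(C)+m(C)=(d-1)^2-ab+m(C).
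\]
Combining the two bounds gives
\[
m(C)\ge ab-a-b\ge a(a-2)>a-3,
\]
a contradiction. So $O(C)$ is open, closed and connected in $\Vtop(C)$.
\end{proof}

\begin{cor}
Let $C$ be free with exponents $\{1,a,b\}$, where $a\ge3$. Suppose that
its singular points are simple, apart from at most $a-3$ ordinary
quadruple points. Then every curve joined to $C$ by an equisingular
family is projectively equivalent to $C$.
\end{cor}

\section{Freeness of curves with simple singularities is not combinatorial}

The topological type of a simple singularity determines its analytic
type, so $\Vtop(C)=\Van(C)$ for a curve with simple singularities. For
these curves, Theorem \ref{thm:an} gives both a counterexample to the
analog of Terao's conjecture and its uniqueness within families.

\begin{cor}\label{cor:ADE}
\
\begin{enumerate}
\item The quintics $x(xz-y^2)^2=y^5$ and $x^3z^2=y^5$ are irreducible and
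have the same simple singularities $E_8+A_4$. A homeomorphism of $\p^2$
carries one to the other. The first is free and the second is not.
\item Let $C$ and $C'$ be plane curves of any degree with simple
singularities, joined by an equisingular family. If $C$ is free and $C'$
is not, then they are projectively equivalent to the first and the
second curve in {\rm(1)}, respectively.
\end{enumerate}
\end{cor}
\begin{proof}
The curves in (1) are $Q_1(1)$ and $Q_1(0)$. They are irreducible because
their singular points are unibranch. An equisingular family of plane
curves over a connected base has constant embedded topological type,
which gives the homeomorphism. Part (2) follows from Theorem
\ref{thm:an}, since $W_{12}$ and $Z_{11}$ are not simple.
\end{proof}

Thus the combinatorics, the embedded topology and the analytic types of
all the singularities, even taken together, do not determine freeness.
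For arrangements of smooth curves, on the other hand, no exception
survives.

\begin{cor}\label{cor:CL}
Let $C$ be a free curve whose irreducible components are smooth, for
example a free CL arrangement. Then the connected component of $\Van(C)$
containing $C$ is $O(C)$.
\end{cor}
\begin{proof}
Each $Q_i(1)$ has a singular branch, so part (1) of Theorem \ref{thm:an}
applies.
\end{proof}

In particular, a free and a nonfree CL arrangement with locally
isomorphic singularities, as asked for in \cite{ST}, can never be joined
by a family which preserves those singularities.

\medskip
\noindent{\bf Concluding Remarks}:
\begin{enumerate}
\item For line arrangements, Corollary \ref{cor:CL} applies to families
in which the cross-ratios at the multiple points are constant. Theorem
\ref{thm:top} applies when $\sum_p\binom{m_p-2}{2}\le a-3$, where $m_p$
is the number of lines through the singular point $p$. General families
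with constant lattice are beyond these arguments.

\item We have not compared different components of $\Van(C)$. Does the
combinatorics decide freeness for curves with simple singularities in
every degree other than five? By \cite{DP}, only odd degrees are in
question.

\item The Jacobian ideal of a free hypersurface in $\p^n$ is saturated
for every $n\ge2$, which is what Lemma \ref{lem:open} rests on. The
numerical step in the proof of Theorem \ref{thm:an} is special to the
plane. Can freeness be lost in a locally trivial family of hypersurfaces
in $\p^n$ when $n\ge3$?
\end{enumerate}

\end{document}
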